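\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}

\title{Ideal Block Diagonal Preconditioners for\\ Multiple Saddle-Point Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every multiple saddle-point matrix with $N$ diagonal blocks and positive definite Schur complements has a symmetric positive definite block diagonal preconditioner that leaves exactly $N$ distinct eigenvalues. MINRES then terminates within $N$ steps, which is the least number possible for a fully coupled system. All diagonal blocks may be nonzero, and the eigenvalues can be fixed in advance, independently of the matrix. For double saddle-point matrices we determine all three-point spectra that can be prescribed in this way; the spectrum $\{2,-1,1\}$ is available whenever the last diagonal block is definite. We also give a convergent iteration for the preconditioner, analyze approximations of it, and extend finite termination to all block matrices with a block $LU$ factorization.
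\end{abstract}

\section{Introduction}

Let $N\ge 2$ and let $n_1,\dots,n_N$ be positive integers. We study linear systems $\sK u=b$ with
\begin{equation}\label{eq:K}
\sK=\begin{bmatrix}
A_1 & B_1^T & & \\
B_1 & -A_2 & \ddots & \\
 & \ddots & \ddots & B_{N-1}^T\\
 & & B_{N-1} & (-1)^{N-1}A_N
\end{bmatrix},
\end{equation}
where $A_i\in\mathbb R^{n_i\times n_i}$ is symmetric positive semidefinite and $B_i\in\mathbb R^{n_{i+1}\times n_i}$. We call $\sK$ a \emph{multiple saddle-point matrix} if the Schur complements
\begin{equation}\label{eq:S}
S_1=A_1,\qquad S_{i+1}=A_{i+1}+B_iS_i^{-1}B_i^T
\end{equation}
are positive definite. Nothing further is assumed about ranks or block sizes. The case $N=3$ is the double saddle-point matrix of Bradley and Greif \cite{bg21}; see \cite{bg26} for a survey of applications.

Symmetric positive definite block diagonal preconditioners are attractive because they can be used with MINRES \cite{ps75} and their block solves are independent of one another. Their design is guided by a result of Kuznetsov \cite{k95} and Murphy, Golub and Wathen \cite{mgw00}: if $N=2$ and $A_2=0$, then $\diag(S_1,S_2)$ leaves at most three distinct eigenvalues. A preconditioner that leaves a number of eigenvalues bounded independently of the block sizes is often called \emph{ideal}. It gives termination in a fixed number of steps in exact arithmetic, and it identifies the matrices that a practical method should approximate.

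Several extensions are known when diagonal blocks vanish. If $A_2=\dots=A_N=0$, Sogn and Zulehner \cite{sz19} showed that $\diag(S_1,\dots,S_N)$ leaves at most $N(N+1)/2$ eigenvalues; see also Cai, Ju and Li \cite{cjl21}. For $N=2$, $A_2=0$ and a singular leading block, a preconditioner with four eigenvalues is given in \cite{bg22}.

For general diagonal blocks, the Schur complement preconditioner is no longer ideal. Southworth and Olivier \cite{so20} showed this for $N=2$, and asked whether another choice of the second block would be optimal in some sense. For $N\ge3$ the available results enclose the spectrum in intervals. These include the bounds in \cite{bg21} for $N=3$, those in \cite{sz19,bmpp25,bmp26} for any $N$ with exact or inexact Schur complements, and those in \cite{bb26} for block-arrow matrices. Finite termination can be recovered by giving up the block diagonal form. One may use block triangular preconditioners \cite{i01}, or the positive definite preconditioner of Pearson and Potschka \cite{pp21}, which has eigenvalues $\pm1$ and is applied by sequential forward and backward sweeps.

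We show that the block diagonal form need not be given up. For every multiple saddle-point matrix there is a positive definite $\sM=\diag(M_1,\dots,M_N)$ such that $\sM^{-1}\sK$ has only the eigenvalues
\[
1,\ -\tfrac13,\ \tfrac19,\ \dots,\ \left(-\tfrac13\right)^{N-1},
\]
with multiplicities $n_1,\dots,n_N$. Many other spectra can be prescribed as well. For $N=3$ we find all of them: the set $\{\mu_1,-\mu_2,\mu_3\}$ with $\mu_1>\mu_3$ works for every matrix if and only if $\mu_1\ge\mu_2+\mu_3$ and $\mu_2>\mu_3$. The second condition can be dropped when $A_3$ is definite. To our knowledge, no ideal block diagonal preconditioner was previously known for the whole class \eqref{eq:K}--\eqref{eq:S} for any $N\ge3$.

Finding $\sM$ is a multiplicative inverse eigenvalue problem. For blocks of size one, such problems have long been treated by fixed-point and degree arguments \cite{h69,o72,f77}, and the use of widely separated eigenvalues goes back to Fisher and Fuller \cite{ff58} and Ballantine \cite{b70}. Holtz \cite{h05} characterized the spectra of Jacobi matrices with the sign pattern that arises when $A_2=\dots=A_N=0$. For $N=2$, a singular value decomposition reduces our problem to blocks of size one (see Section~\ref{sec:example}), and related norms were constructed by Zulehner \cite{z11}. For $N\ge3$ no such reduction is available in general, and $N$ eigenvalues of high multiplicity must be produced from blocks that do not commute.

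Section~\ref{sec:equations} shows that $N$ steps are necessary and derives equations for the blocks $M_i$. Section~\ref{sec:existence} proves that they have a solution, and Section~\ref{sec:tight} examines how far our conditions on the spectrum are necessary. Computation and approximation are the subject of Section~\ref{sec:compute}, and general block matrices that of Section~\ref{sec:general}. We end with an example and some conclusions.

\medskip
{\em Notation.} We write $X\preceq Y$ for the semidefinite order, $\|\cdot\|$ for the Euclidean and spectral norms, and $\Lambda(\cdot)$ for the spectrum. We set $s_i=(-1)^{i-1}$. The prescribed eigenvalues are $\lambda_i=s_i\mu_i$ with $\mu_i>0$. For a block matrix $T$, the principal submatrices formed by blocks $1,\dots,j$ and by blocks $j,\dots,N$ are $T_{\le j}$ and $T_{\ge j}$. Terms containing $B_0$ or $B_N$ are to be omitted.

\section{Equations for an ideal preconditioner}\label{sec:equations}

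\subsection{The least possible number of iterations}

Block elimination of $\sK$ produces the pivots $s_iS_i$. Hence $|\det\sK|=\prod_i\det S_i$, the $(N,N)$ block of $\sK^{-1}$ is $s_NS_N^{-1}$, and the $(N,1)$ block is
\[
\pm\, S_N^{-1}B_{N-1}S_{N-1}^{-1}\cdots B_1S_1^{-1}.
\]
We call $\sK$ \emph{fully coupled} if this last block is nonzero. This is the case, for example, when every $B_i$ has full row rank.

\begin{proposition}[Lower bound on the number of iterations]\label{prop:lower}
Let $\sK$ be fully coupled, and let $\sM$ be any nonsingular block diagonal matrix. Then there is a right-hand side for which every Krylov subspace method preconditioned by $\sM$ and started from zero needs at least $N$ steps. In particular, the minimal polynomial of $\sM^{-1}\sK$ has degree at least $N$.
\end{proposition}

\begin{proof}
Choose $b$ supported in the first block so that the last block of $\sK^{-1}b$ is nonzero. The vector $(\sM^{-1}\sK)^k\sM^{-1}b$ is supported in the first $k+1$ blocks. Therefore $\sK^{-1}b$ is not in the span of these vectors for $0\le k\le N-2$.
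\end{proof}

\subsection{Derivation of the equations}

We assign the eigenvalue $\lambda_i$ to block $i$, and eliminate all other blocks of $\sK-\lambda_i\sM$, working from both ends. This is a block form of the twisted factorization \cite{pd97}. For each $i$, define
\begin{subequations}\label{eq:LR}
\begin{align}
L^i_j&=A_j-s_is_j\mu_iM_j+B_{j-1}(L^i_{j-1})^{-1}B_{j-1}^T, & j&=1,\dots,i;\label{eq:L}\\
R^i_j&=\mu_iM_j-s_is_jA_j-B_j^T(R^i_{j+1})^{-1}B_j, & j&=N,\dots,i+1.\label{eq:R}
\end{align}
\end{subequations}
We call $\sM=\diag(M_1,\dots,M_N)$ \emph{regular} if all $M_j$, all $L^i_j$ with $j<i$, and all $R^i_j$ with $j>i$ are symmetric positive definite. Regularity is an open condition on the pair of symmetric matrices $(\sK,\sM)$. For regular $\sM$ we consider the equations
\begin{equation}\label{eq:F}
\mu_iM_i=F_i(\sM):=A_i+B_{i-1}(L^i_{i-1})^{-1}B_{i-1}^T+B_i^T(R^i_{i+1})^{-1}B_i,\quad i=1,\dots,N.
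\end{equation}

\begin{lemma}[Eigenvalue multiplicities]\label{lem:mult}
If the $\lambda_i$ are distinct and $\sM$ is a regular solution of \eqref{eq:F}, then $\sM^{-1}\sK$ has the eigenvalues $\lambda_1,\dots,\lambda_N$, with multiplicities $n_1,\dots,n_N$.
\end{lemma}

\begin{proof}
In $\sK-\lambda_i\sM$, eliminating blocks $1,\dots,i-1$ gives the pivots $s_jL^i_j$. Eliminating blocks $N,\dots,i+1$ gives the pivots $-s_iR^i_j$. All these pivots are nonsingular, and the remaining Schur complement is $s_i(F_i(\sM)-\mu_iM_i)=0$. Thus $\sK-\lambda_i\sM$ has nullity $n_i$. These nullities add up to the order of $\sK$.
\end{proof}

The definitions are compatible with block diagonal changes of basis. If $\sK$ and $\sM$ undergo the congruence by $\diag(W_1,\dots,W_N)$, then $S_j$, $L^i_j$, $R^i_j$ and $F_j$ undergo the congruence by $W_j$. We may therefore normalize either $\sM=I$ or $S_1=I,\dots,S_N=I$, as convenient.

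\section{Existence of ideal preconditioners}\label{sec:existence}

Our condition on the spectrum is the following.

\begin{assumption}\label{ass:mu}
The numbers defined by
\[
\tau_1=\mu_1-\mu_2,\qquad \tau_i=\mu_i-\mu_{i+1}-\frac{\mu_i\mu_{i+1}}{\tau_{i-1}}\quad(i\ge2)
\]
satisfy $\tau_i>\mu_{i+2}$ for $i=1,\dots,N-2$.
\end{assumption}

The assumption is empty for $N=2$. It implies $\mu_i>\mu_{i+1}+\mu_{i+2}$ for $i\le N-2$, so the $\lambda_i$ are distinct. It holds whenever $\mu_{i+1}\le\mu_i/3$ for all $i$. Indeed, in that case $\tau_1\ge\mu_1/3$, and $\tau_{i-1}\ge\mu_{i-1}/3\ge\mu_i$ implies $\tau_i\ge\mu_i-2\mu_{i+1}\ge\mu_i/3$.

\begin{theorem}[Ideal preconditioner, $N$ blocks]\label{thm:main}
Let $\sK$ be a multiple saddle-point matrix and let Assumption~\ref{ass:mu} hold. Suppose that $\mu_{N-1}>\mu_N$ or that $A_N$ is positive definite. Then \eqref{eq:F} has a regular solution $\sM$. Consequently,
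\[
\Lambda(\sM^{-1}\sK)=\{\mu_1,-\mu_2,\dots,(-1)^{N-1}\mu_N\},
\]
with multiplicities $n_1,\dots,n_N$, and preconditioned MINRES terminates in at most $N$ steps.

If $\mu_{N-1}>\mu_N$, then moreover $\gamma S_j\preceq M_j\preceq\gamma^{-1}S_j$ for all $j$, where $\gamma>0$ depends only on $\mu_1,\dots,\mu_N$.
\end{theorem}

We will deform $\sK$ into a block diagonal matrix, for which \eqref{eq:F} is trivial. The main task is to show that regular solutions cannot degenerate along the way.

\subsection{Derivation of bounds}

Throughout this subsection Assumption~\ref{ass:mu} holds and $\sM$ is a regular solution of \eqref{eq:F}. In Lemmas~\ref{lem:trail} and~\ref{lem:lead} we normalize $\sM=I$. We write $T$ for the normalized matrix $\sK$, and keep the names $A_j$, $B_j$, $S_j$ for its blocks and Schur complements.

\begin{lemma}[Trailing submatrices]\label{lem:trail}
The following inequalities hold:
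\begin{enumerate}
\item[(i)] $s_iT_{\ge i}\preceq\mu_iI$ for $i\le N$;
\item[(ii)] $s_iT_{\ge i+1}\preceq(\mu_{i+1}+\mu_{i+2})I$ for $i\le N-2$;
\item[(iii)] $\mu_iL^i_i+\mu_{i+1}L^{i+1}_i\succeq0$ for $i\le N-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_i=B_i(L^{i+1}_i)^{-1}B_i^T\succeq0$ and $Z_0=0$. Eliminate $\mu_iI-s_iT_{\ge i}-\diag(Z_{i-1},0)$ from its last block upwards. The pivots are the positive definite matrices $R^i_N,\dots,R^i_{i+1}$, followed by $\mu_iI-F_i=0$. Hence
\begin{equation}\label{eq:psd}
\mu_iI-s_iT_{\ge i}\succeq\diag(Z_{i-1},0),
\end{equation}
which proves (i).

Now let $i\le N-1$. Write a vector as $w=(x,y)$, with $x$ in block $i+1$ and $y$ in the later blocks; $y$ is absent if $i=N-1$. Then
\[
s_i\,w^TT_{\ge i+1}w=-x^TA_{i+1}x+2\beta(x,y)+h(y),\qquad h(y)=s_i\,y^TT_{\ge i+2}\,y,
\]
where $\beta$ is bilinear. For $t>0$, apply \eqref{eq:psd} with index $i+1$ to the vector $(-tx,y)$:
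\[
\mu_{i+1}\left(t^2\|x\|^2+\|y\|^2\right)-t^2x^TA_{i+1}x-2t\beta(x,y)+h(y)\ge t^2x^TZ_ix.
\]
We use this to bound $2\beta(x,y)$. Since $A_{i+1}\succeq0$, we obtain
\begin{equation}\label{eq:t}
s_i\,w^TT_{\ge i+1}w\le t\mu_{i+1}\|x\|^2-t\,x^TZ_ix+\frac{\mu_{i+1}\|y\|^2+(1+t)h(y)}{t}.
\end{equation}
For $i\le N-2$, part (i) gives $h(y)\le\mu_{i+2}\|y\|^2$. The last term of \eqref{eq:t} is then at most $(\mu_{i+1}+\mu_{i+2})\|y\|^2$ for every $t\ge t_0:=1+\mu_{i+2}/\mu_{i+1}$. The choice $t=t_0$ proves (ii).

Next take $t=\mu_i/\mu_{i+1}$, which exceeds $t_0$ when $i\le N-2$. For every $i\le N-1$, \eqref{eq:t} gives
\[
\mu_iI-s_iT_{\ge i+1}\succeq\diag(tZ_i,0).
\]
Minimizing the quadratic form over $y$ yields $R^i_{i+1}\succeq tB_i(L^{i+1}_i)^{-1}B_i^T$. Equivalently,
\[
B_i^T(R^i_{i+1})^{-1}B_i\preceq t^{-1}L^{i+1}_i,
\]
since both inequalities say that $\left[\begin{smallmatrix}R^i_{i+1}&B_i\\B_i^T&t^{-1}L^{i+1}_i\end{smallmatrix}\right]$ is positive semidefinite. By \eqref{eq:F}, the left-hand side equals $-L^i_i$. This proves (iii).
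\end{proof}

To treat the leading submatrices, let $f_i(\nu)$ be the Schur complement of $s_iT_{\le i}-\nu I$ onto block $i$. The spectral decomposition of $s_iT_{\le i-1}$ gives
\begin{equation}\label{eq:f}
f_i(\nu)=A_i-\nu I+\sum_\theta\frac{W_\theta}{\nu-\theta},\qquad W_\theta\succeq0,
\end{equation}
where $\theta$ runs over $\Lambda(s_iT_{\le i-1})$; the sum is empty for $i=1$. We have
\[
f_i(0)=S_i,\qquad f_i(s_is_k\mu_k)=L^k_i\quad(k\ge i).
\]
The matrices $T_{\le i-1}$ and $T_{\le i-1}-\lambda_iI$ have the pivots $s_jS_j$ and $s_jL^i_j$, respectively. They are therefore nonsingular and have the same inertia. It follows that
\begin{equation}\label{eq:nopole}
\text{no pole $\theta$ in \eqref{eq:f} lies in $[0,\mu_i]$.}
\end{equation}
In particular, $f_i(\nu)+\nu I$ is nonincreasing on $[0,\mu_i]$.

\begin{lemma}[Leading submatrices]\label{lem:lead}
For $i\le N-2$ and $0\le\nu\le\tau_i$ we have $f_i(\nu)\succeq(\tau_i-\nu)I$. In particular, $s_iT_{\le i}$ has no eigenvalue in $[0,\tau_i)$.
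\end{lemma}

\begin{proof}
We use induction on $i$. By \eqref{eq:nopole} and the statement for $i-1$, each pole in \eqref{eq:f} satisfies $\theta>\mu_i$ or $\theta\le-\tau_{i-1}<-\mu_{i+1}$.

Set $p=\mu_i/(\mu_i+\mu_{i+1})$ and $q=1-p$. Lemma~\ref{lem:trail}(iii) says that
\[
pf_i(\mu_i)+qf_i(-\mu_{i+1})\succeq0.
\]
We compare this average with $f_i(\tau_i)$, one term of \eqref{eq:f} at a time. For the linear term, $p\mu_i-q\mu_{i+1}=\mu_i-\mu_{i+1}\ge\tau_i$. For a pole $\theta$, direct computation gives
\[
\frac{p}{\mu_i-\theta}+\frac{q}{-\mu_{i+1}-\theta}=\frac1{\nu_\theta-\theta},\qquad
\nu_\theta=\mu_i-\mu_{i+1}+\frac{\mu_i\mu_{i+1}}{\theta}.
\]
Both possible locations of $\theta$ give $\tau_i\le\nu_\theta\le\mu_i$. The function $\nu\mapsto1/(\nu-\theta)$ decreases on $[0,\mu_i]$, so $1/(\nu_\theta-\theta)\le1/(\tau_i-\theta)$. Hence
\[
f_i(\tau_i)\succeq pf_i(\mu_i)+qf_i(-\mu_{i+1})\succeq0.
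\]
The monotonicity of $f_i(\nu)+\nu I$ now gives the first assertion. For $0\le\nu<\tau_i$, both $s_iT_{\le i-1}-\nu I$ and $f_i(\nu)$ are nonsingular, which gives the second.
\end{proof}

We now return to the original coordinates.

\begin{lemma}[A priori bounds]\label{lem:apriori}
There are constants $c,\gamma>0$, depending only on $\mu_1,\dots,\mu_N$, such that:
\begin{enumerate}
\item[(i)] $L^i_j\succeq cM_j$ for $j<i$, and $R^i_j\succeq cM_j$ for $j>i$;
\item[(ii)] $M_j\preceq S_j/\tau_j$ for $j\le N-2$, and $M_N\preceq S_N/\min_k\mu_k$;
\item[(iii)] if $A_N\succ0$, then $\mu_{N-1}M_{N-1}\preceq S_{N-1}+B_{N-1}^TA_N^{-1}B_{N-1}$;
\item[(iv)] if $\mu_{N-1}>\mu_N$, then $\gamma S_j\preceq M_j\preceq\gamma^{-1}S_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
All statements are invariant under block diagonal congruence, so we again take $\sM=I$. By Lemma~\ref{lem:mult}, $\|T\|=\max_k\mu_k$ and $\|T^{-1}\|=1/\min_k\mu_k$.

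(i) Let $j<i$. If $i-j$ is odd, then $L^i_j\succeq\mu_iI$ by \eqref{eq:L}. If $i-j$ is even, then $\mu_i\le\mu_{j+2}<\tau_j$, and Lemma~\ref{lem:lead} gives $L^i_j=f_j(\mu_i)\succeq(\tau_j-\mu_{j+2})I$.

The $R^i_j$ are the pivots of $\mu_iI-s_iT_{\ge i+1}$. For $i\le N-2$ this matrix is bounded below by $(\mu_i-\mu_{i+1}-\mu_{i+2})I$, by Lemma~\ref{lem:trail}(ii), and so are its pivots. Finally, $R^{N-1}_N=\mu_{N-1}I+A_N$.

(ii) For $j\le N-2$ we have $S_j=f_j(0)\succeq\tau_jI$. Also, $\|S_N^{-1}\|\le\|T^{-1}\|$.

(iii) Let $i=N-1$. By monotonicity, $f_i(\mu_i)+\mu_iI\preceq f_i(0)=S_i$. The left-hand side is the sum of the first two terms of $F_i$. The third term is at most $B_i^TA_N^{-1}B_i$, because $R^i_N\succeq A_N$.

(iv) Again let $i=N-1$. Expand Lemma~\ref{lem:trail}(iii) by \eqref{eq:L}, apply (i), and divide by $\mu_i+\mu_{i+1}$. This gives
\[
(\mu_{N-1}-\mu_N)I\preceq A_{N-1}+c^{-1}B_{N-2}B_{N-2}^T.
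\]
By \eqref{eq:S},
\begin{equation}\label{eq:Supper}
\|S_1\|\le\|T\|,\qquad\|S_{j+1}\|\le\|T\|+\|T\|^2\|S_j^{-1}\|.
\end{equation}
Together with (ii), this bounds $\|S_{N-2}\|$ when $N\ge3$. Since
\[
S_{N-1}\succeq A_{N-1}+\|S_{N-2}\|^{-1}B_{N-2}B_{N-2}^T,
\]
we obtain a positive lower bound on $S_{N-1}$ that depends only on the $\mu_k$. All the $S_j$ are now bounded below, and \eqref{eq:Supper} bounds them above.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the homotopy invariance of the Brouwer degree in the following form \cite[Chapter 2]{l78}. Let $U$ be a bounded, relatively open subset of $[0,1]\times\mathbb R^d$. Let $H:\overline U\to\mathbb R^d$ be continuous, with no zero on the relative boundary of $U$. Then the degree of $H(t,\cdot)$ at $0$ on the slice $U_t=\{x:(t,x)\in U\}$ does not depend on $t$. If this degree is nonzero, every slice contains a zero.

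\begin{proof}[Proof of Theorem~\ref{thm:main}]
\fbox{\em The homotopy.}
For $0\le t\le1$, let $\sK(t)$ have the blocks $A_j+(1-t)I$ and $tB_j$. Its Schur complements $S_j(t)$ are positive definite and continuous on $[0,1]$. Identify symmetric block diagonal matrices with $\mathbb R^d$. Let $O$ be the set of pairs $(t,\sM)$ such that $\sM$ is regular for $\sK(t)$. This set is relatively open, and
\[
H(t,\sM)=\big(\mu_iM_i-F_i(t,\sM)\big)_{i=1}^N
\]
is continuous on it.

\fbox{\em Compactness of the zero set.}
Take a sequence of zeros of $H$ in $O$. By Lemma~\ref{lem:apriori}(ii), together with (iii) or (iv), the matrices $\sM$ are bounded. In (iii) we use that $A_N+(1-t)I\succeq A_N$. By Lemma~\ref{lem:mult},
\begin{equation}\label{eq:det}
\det\sM=\prod_j\mu_j^{-n_j}\det S_j(t),
\end{equation}
which is bounded away from zero. A subsequence therefore converges to some $(t,\sM)$ with $\sM\succ0$. By Lemma~\ref{lem:apriori}(i) and induction along the recursions \eqref{eq:LR}, the pivots converge to the pivots of the limit, and these are positive definite. The limit thus lies in $O$ and is a zero of $H$.

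\fbox{\em The degree.}
Choose a bounded, relatively open $U$ that contains the zero set and satisfies $\overline U\subset O$. At $t=0$ we have
\[
H(0,\sM)=\big(\mu_iM_i-A_i-I\big)_{i=1}^N.
\]
The only zero of this affine map is $M_j=(A_j+I)/\mu_j$. At this point,
\[
L^i_j=(1-s_is_j\mu_i/\mu_j)(A_j+I),\qquad R^i_j=(\mu_i/\mu_j-s_is_j)(A_j+I).
\]
These are positive definite for $j<i$ and $j>i$, respectively, because $\mu_k>\mu_{k+2}$. The zero therefore lies in $U_0$, and the degree is $1$. Hence $H(1,\cdot)$ has a zero, which is a regular solution for $\sK$. The remaining statements follow from Lemmas~\ref{lem:mult} and~\ref{lem:apriori}(iv).
\end{proof}

\section{Tightness of the conditions}\label{sec:tight}

\subsection{The case $N=3$}

For double saddle-point matrices the problem can be solved completely. We will use the matrix
\[
\sK_*=\begin{bmatrix}1&1&0\\1&0&1\\0&1&1\end{bmatrix}.
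\]
For any positive diagonal $\sM$, the matrix $\sM^{-1/2}\sK_*\sM^{-1/2}$ is unreduced and tridiagonal. It has three distinct eigenvalues, two positive and one negative. It therefore suffices to consider sets of this type.

\begin{theorem}[Ideal preconditioners, $N=3$]\label{thm:double}
Let $\mu_1>\mu_3>0$ and $\mu_2>0$. Say that $\sK$ \emph{admits} $\Lambda=\{\mu_1,-\mu_2,\mu_3\}$ if $\Lambda(\sM^{-1}\sK)\subseteq\Lambda$ for some symmetric positive definite block diagonal $\sM$.
\begin{enumerate}
\item[(i)] Every double saddle-point matrix admits $\Lambda$ if and only if $\mu_1\ge\mu_2+\mu_3$ and $\mu_2>\mu_3$.
\item[(ii)] Every double saddle-point matrix with $A_3\succ0$ admits $\Lambda$ if and only if $\mu_1\ge\mu_2+\mu_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
\fbox{\em Necessity.}
Suppose that $\sK_*$ admits $\Lambda$, with $\sM=\diag(m_1,m_2,m_3)$. Then all three values are eigenvalues, and taking the trace gives
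\[
\mu_1-\mu_2+\mu_3=1/m_1+1/m_3.
\]
The largest eigenvalue of $\sM\sK_*^{-1}$ is $1/\mu_3$, so $\sK_*^{-1}\preceq\sM^{-1}/\mu_3$. The vector $y=(1,0,-1)^T$ satisfies $\sK_*y=y$. Testing with it gives $2\mu_3\le1/m_1+1/m_3$. Hence $\mu_1\ge\mu_2+\mu_3$, in both (i) and (ii).

For the second condition in (i), take $A_1=A_2=B_2=1$ and $B_1=A_3=0$. After preconditioning, the decoupled trailing $2\times2$ block has negative trace and one eigenvalue of each sign. Thus $\mu_2$ exceeds one of $\mu_1$ and $\mu_3$, and so $\mu_2>\mu_3$.

\fbox{\em Sufficiency.}
If $\mu_1>\mu_2+\mu_3$, Theorem~\ref{thm:main} applies. Let $\mu_1=\mu_2+\mu_3$, and let $\sM^{(k)}$ be a regular solution for $(\mu_1+1/k,\mu_2,\mu_3)$. By Lemma~\ref{lem:apriori}(ii), $M_1^{(k)}$ and $M_3^{(k)}$ are bounded. By \eqref{eq:det}, $\det\sM^{(k)}$ is bounded away from zero.

It suffices to show that $M_2^{(k)}$ is bounded, because any limit point of $\sM^{(k)}$ is then positive definite and gives the required spectrum. If $A_3\succ0$, this follows from Lemma~\ref{lem:apriori}(iii).

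\fbox{\em The remaining bound.}
Let $\mu_2>\mu_3$, and suppose that $\|M_2^{(k)}\|\to\infty$ along a subsequence. Let $v_k$ be a unit eigenvector for the largest eigenvalue of $M_2^{(k)}$. Then $y_k=(M_2^{(k)})^{-1/2}v_k\to0$. Passing to a further subsequence, we may assume that
\[
v_k\to v,\qquad(\sM^{(k)})^{-1/2}\sK(\sM^{(k)})^{-1/2}\to T,\qquad\Lambda(T)=\Lambda.
\]
The block $T_{22}$ is semidefinite and $v^TT_{22}v=-\lim y_k^TA_2y_k=0$, so $T_{22}v=0$. By \eqref{eq:F}, $M_1^{(k)}\succeq A_1/(\mu_1+1)$, so $T_{12}v=\lim(M_1^{(k)})^{-1/2}B_1^Ty_k=0$. Thus $T$ maps $(0,v,0)$ to $(0,0,z)$, where $z=T_{32}v$. Since $T$ is nonsingular, $z\ne0$.

The vector $x=(T+\mu_2I)(T-\mu_3I)(0,v,0)$ satisfies $Tx=\mu_1x$, and
\[
x_1=0,\qquad x_3=\big(T_{33}+(\mu_2-\mu_3)I\big)z.
\]
Inequality \eqref{eq:t}, with the $Z_i$ term dropped, passes to the limit. We apply it with $i=1$, $t=\mu_1/\mu_2$ and $w=(x_2,x_3)$. Its left-hand side is $\mu_1\|w\|^2$, and it reduces to
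\[
x_3^TT_{33}x_3\ge(\mu_1-\mu_2)\|x_3\|^2=\mu_3\|x_3\|^2.
\]
By Lemma~\ref{lem:trail}(i), $T_{33}\preceq\mu_3I$. Hence $T_{33}x_3=\mu_3x_3$. The matrix $T_{33}+(\mu_2-\mu_3)I$ is positive definite and commutes with $T_{33}$, so $T_{33}z=\mu_3z$.

Now set $\xi_k=(M_3^{(k)})^{-1}B_2y_k$ and $Q_k=\mu_3M_3^{(k)}-A_3\succeq0$. Then $(M_3^{(k)})^{1/2}\xi_k\to z$, and therefore
\[
\xi_k^TM_3^{(k)}\xi_k\to\|z\|^2,\qquad\xi_k^TQ_k\xi_k\to z^T(\mu_3I-T_{33})z=0.
\]
The $Q_k$ are bounded and semidefinite, so $Q_k\xi_k\to0$. Consequently $A_3\xi_k=\mu_3B_2y_k-Q_k\xi_k\to0$. Since $A_3$ is a fixed symmetric matrix, this implies $\xi_k^TA_3\xi_k\to0$. We conclude that
\[
\mu_3\|z\|^2=\lim\xi_k^T(A_3+Q_k)\xi_k=0,
\]
which is a contradiction.
\end{proof}

\paragraph{Remark 1.} If $A_3\succ0$, we may take $\Lambda=\{2,-1,1\}$, whatever $A_2$, $B_1$ and $B_2$ are. In general we may take $\{2+\varepsilon,-1-\varepsilon,1\}$ for any $\varepsilon>0$. For comparison, the spectrum obtained from the Schur complement preconditioner is enclosed in approximately $[-1.618,-0.618]\cup[0.445,1.802]$ \cite{bg21}. Three eigenvalues were already available when $A_2=0$ and $A_3\succ0$, because a reordering then reduces the problem to \cite{mgw00}.

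\subsection{The case of general $N$}

The spectra in Theorem~\ref{thm:main} spread exponentially with $N$. This cannot be avoided if $\lambda_i$ is to have multiplicity $n_i$.

\begin{proposition}[Necessary spread]\label{prop:fib}
Let the numbers $\lambda_i=s_i\mu_i$ be distinct. Suppose that every multiple saddle-point matrix with $N$ blocks has a positive definite block diagonal preconditioner for which each $\lambda_i$ is an eigenvalue of multiplicity $n_i$. Then
\[
\mu_i\ge\mu_{i+1}\quad(i\le N-1),\qquad\mu_i\ge\mu_{i+1}+\mu_{i+2}\quad(i\le N-2).
\]
In particular, $\mu_1/\mu_N$ is at least the $N$th Fibonacci number.
\end{proposition}

\begin{proof}
In both constructions below, every block not mentioned has size one with $A_j=1$, and every $B_j$ not mentioned is zero. These scalar blocks are decoupled and contribute $O(1)$ to the trace of $\sM^{-1}\sK$ as $n\to\infty$.

First let $A_i=B_i=I_n$ and $A_{i+1}=0$. Comparing traces gives
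\[
n(\mu_i-\mu_{i+1})+O(1)=\Tr M_i^{-1}>0,
\]
so $\mu_i\ge\mu_{i+1}$.

Next let $A_i=A_{i+2}=B_i=B_{i+1}=I_n$ and $A_{i+1}=0$. With $Y=M_i^{-1}+M_{i+2}^{-1}$, we obtain
\[
\Tr Y=n(\mu_i-\mu_{i+1}+\mu_{i+2})+O(1).
\]
Since $\mu_i\ge\mu_{i+2}$, at most $N$ eigenvalues of $s_i\sM^{-1}\sK$ lie in $(0,\mu_{i+2})$. Thus $s_i\sK^{-1}-\sM^{-1}/\mu_{i+2}$ has at most $N$ positive eigenvalues.

Consider the vectors $y$ that equal $(\xi,0,-\xi)$ in blocks $i,i+1,i+2$ and vanish elsewhere. They satisfy $s_i\sK y=y$. Restricting to them shows that $2I-Y/\mu_{i+2}$ has at most $N$ positive eigenvalues. Hence $\Tr Y\ge2\mu_{i+2}(n-N)$. Dividing by $n$ and letting $n\to\infty$ completes the proof.
\end{proof}

For geometric sequences $\mu_i=r^{1-i}$ and $N\ge3$, the condition $r\ge(1+\sqrt5)/2$ is therefore necessary, and $r\ge3$ is sufficient.

\section{Computation and approximation of the preconditioner}\label{sec:compute}

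The proof of Theorem~\ref{thm:main} does not provide an algorithm. If the eigenvalues are somewhat further apart, the natural fixed-point iteration converges, at a rate independent of $N$ and of $\sK$.

\begin{theorem}[Fixed-point iteration]\label{thm:iter}
Let $\mu_{i+1}\le\rho\mu_i$ for all $i$, where $\rho\le1/5$. Then \eqref{eq:F} has exactly one solution with
\[
0.7\,S_i\preceq\mu_iM_i\preceq1.4\,S_i\qquad\text{for all }i,
\]
and this solution is regular. The iteration
\[
M_i^{(0)}=S_i/\mu_i,\qquad M_i^{(k+1)}=F_i(\sM^{(k)})/\mu_i
\]
is well defined and satisfies
\[
\big\|S_i^{-1/2}\mu_i(M_i^{(k)}-M_i)S_i^{-1/2}\big\|\le0.4\,(4\rho)^k.
\]
\end{theorem}

\begin{proof}
Normalize $S_j=I$. Then $A_j+B_{j-1}B_{j-1}^T=I$, so $\|A_j\|\le1$ and $\|B_j\|\le1$. Put $X_j=\mu_jM_j$, and let $\mathcal X$ be the closed convex set on which $0.7I\preceq X_j\preceq1.4I$ for all $j$. We use the norm $\max_j\|X_j\|$. Fix $i$ and $X\in\mathcal X$.

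\fbox{\em Bounds on the left pivots.}
For $j=i-k$ with $k\ge1$, recursion \eqref{eq:L} reads
\[
L^i_j-I=B_{j-1}\big((L^i_{j-1})^{-1}-I\big)B_{j-1}^T+(-1)^{k+1}\frac{\mu_i}{\mu_j}X_j.
\]
Induction on $j$ gives
\[
0\preceq(-1)^{k+1}(L^i_{i-k}-I)\preceq1.8\rho^kI.
\]
Indeed, both terms on the right of the recursion have the sign $(-1)^{k+1}$. Their norms are at most $1.8\rho^{k+1}/(1-1.8\rho^{k+1})\le0.39\rho^k$ and $1.4\rho^k$. In particular, $I\preceq L^i_{i-1}\preceq1.36I$.

\fbox{\em Bounds on the right pivots.}
Let $r_k=\mu_i/\mu_{i+k}\ge\rho^{-k}$. For $k\ge2$ we have $r_k\ge25$, and downward induction in \eqref{eq:R} gives
\[
R^i_{i+k}\succeq(0.7r_k-1-0.07)I\succeq0.65\,r_kI.
\]
For $k=1$ the term containing $A_{i+1}$ is positive semidefinite, so
\[
R^i_{i+1}\succeq(0.7r_1-0.07)I\succeq0.68\,r_1I\succeq3.4I.
\]
Every point of $\mathcal X$ is therefore regular, and $I/1.36\preceq F_i\preceq(1+1/3.4)I$. Hence $F=(F_i)_i$ maps $\mathcal X$ into itself.

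\fbox{\em Contraction.}
Differentiating \eqref{eq:LR} and \eqref{eq:F}, we find that the derivative of $F_i$ with respect to $X$ has norm at most
\[
\sum_{k=1}^{i-1}\rho^k\prod_{l=1}^k\big\|(L^i_{i-l})^{-1}\big\|^2
+\sum_{k=1}^{N-i}r_k\prod_{l=1}^k\big\|(R^i_{i+l})^{-1}\big\|^2.
\]
In the first sum, only factors with even $l$ can exceed one. Each product is therefore at most $(1-1.8/24)^{-2}\le1.17$, and the sum is at most $1.17\rho/(1-\rho)\le1.47\rho$.

In the second sum, the term with $k=1$ is at most $\rho/0.68^2\le2.17\rho$. A term with $k\ge2$ is at most $\rho^k/(3.4\cdot0.65)^2$, and these terms add up to at most $0.06\rho$.

Thus $F$ is a contraction with constant $4\rho<1$. The initial point $X_j=I$ is within $0.4$ of every point of $\mathcal X$, and the result follows from the Banach fixed-point theorem.
\end{proof}

The ideal blocks are thus moderate corrections of the scaled Schur complements. Each step of the iteration consists of $N$ independent block eliminations, so these blocks are more expensive to form than the $S_i$. The next result describes the effect of approximating them.

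\begin{corollary}[Approximate blocks]\label{cor:inexact}
Let $\sM$ be positive definite with $\Lambda(\sM^{-1}\sK)=\{\lambda_1,\dots,\lambda_N\}$. Let $\tilde\sM$ be symmetric positive definite with $\Lambda(\tilde\sM^{-1}\sM)\subset[1-\delta,1+\delta]$, where $0\le\delta<1$. Then
\[
\Lambda(\tilde\sM^{-1}\sK)\subset\bigcup_i\lambda_i[1-\delta,1+\delta].
\]
After $kN$ steps of MINRES preconditioned by $\tilde\sM$, the $\tilde\sM^{-1}$-norm of the residual is at most $(C\delta)^k$ times its initial value, where
\[
C=\max_i\prod_{j\ne i}(1+2\mu_i/\mu_j).
\]
For the spectrum $\{2,-1,1\}$ one may take $C=3+8\delta+4\delta^2$.
\end{corollary}

\begin{proof}
By Ostrowski's theorem \cite[Theorem 4.5.9]{hj85}, each ordered eigenvalue of $WTW^T$ is the corresponding eigenvalue of the symmetric matrix $T$, multiplied by a number between the extreme eigenvalues of $WW^T$. Taking $T=\sM^{-1/2}\sK\sM^{-1/2}$ and $W=\tilde\sM^{-1/2}\sM^{1/2}$ gives the inclusion. On these intervals the polynomial $P(\lambda)=\prod_j(1-\lambda/\lambda_j)$ has modulus at most $C\delta$. Use $P^k$ as a residual polynomial.
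\end{proof}

The convergence factor therefore tends to zero as the blocks become more accurate. When the Schur complement preconditioner is used, a spectrum spread over intervals can remain even with exact solves.

\section{General block matrices}\label{sec:general}

If the eigenvalues may depend on the matrix, finite termination requires neither symmetry nor a particular sparsity pattern. The following is a block analogue, with exact multiplicities, of the theorem of Fisher and Fuller \cite{ff58,b70}.

\begin{theorem}[Ideal preconditioners, general block matrices]\label{thm:general}
Let $\sK=(K_{ij})$ be a real matrix with $N$ square diagonal blocks, of orders $n_1,\dots,n_N$. Suppose that every $\sK_{\le i}$ is nonsingular, and let $D_1,\dots,D_N$ be the block pivots. There is $\rho_0\in(0,1)$ with the following property. For all nonzero real $\lambda_1,\dots,\lambda_N$ with $|\lambda_{i+1}|\le\rho_0|\lambda_i|$, there is a nonsingular block diagonal $\sM$ such that $\sM^{-1}\sK$ is diagonalizable and has each $\lambda_i$ as an eigenvalue of multiplicity $n_i$.

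If $\sK$ is symmetric and every $\lambda_iD_i$ is positive definite, then $\sM$ can be chosen symmetric positive definite.
\end{theorem}

\begin{proof}
Put $X_j=\lambda_jM_j$ and $\rho_l=\lambda_{l+1}/\lambda_l$. In
\[
\sK-\lambda_i\sM=\sK-\diag\big((\lambda_i/\lambda_j)X_j\big),
\]
multiply each block row $j>i$ by $\lambda_j/\lambda_i$. This does not change the Schur complement $\Sigma_i$ onto block $i$. The entries of the scaled matrix are polynomials in $X$ and $\rho=(\rho_1,\dots,\rho_{N-1})$.

At $\rho=0$, its first $i$ block rows are those of $\sK$, with $K_{ii}$ replaced by $K_{ii}-X_i$. Each later block row contains only the diagonal block $-X_j$. It follows that $\Sigma_i(X,\rho)$ is analytic near $(X,\rho)=(D,0)$, and that
\[
\Sigma_i(X,0)=D_i-X_i.
\]
By the implicit function theorem, the system $\Sigma_1=\dots=\Sigma_N=0$ has a solution $X(\rho)$ for small $\rho$, and $X(\rho)\to D$ as $\rho\to0$. When all $\rho_l$ are nonzero, $\sK-\lambda_i\sM$ then has nullity $n_i$ for every $i$. This proves the first assertion.

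If $\sK$ and $X$ are symmetric, then $\Sigma_i$ is symmetric when all $\rho_l$ are nonzero, and hence for all small $\rho$ by continuity. We may therefore apply the implicit function theorem within the symmetric matrices. For small $\rho$, each $X_i$ is definite with the same sign as $D_i$, so $M_i\succ0$.
\end{proof}

\paragraph{Remark 2.} The second assertion covers all symmetric positive definite matrices, for which the preconditioned conjugate gradient method then terminates in $N$ steps. It also covers the nonsingular block-arrow saddle-point matrices of \cite{bg26,bb26}, whose pivots are definite. If $\sK$ is symmetric with indefinite pivots, split each block along the positive and negative eigenspaces of $D_i$. The refined partition has definite pivots, so there is a positive definite block diagonal preconditioner with at most $2N$ eigenvalues.

\section{An example}\label{sec:example}

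For $N=2$ the preconditioner can be written in closed form. Normalize $S_1=S_2=I$, so that $A_1=I$ and $A_2=I-B_1B_1^T$. A singular value decomposition of $B_1$ splits $\sK$ into blocks $[1]$, $[-1]$ and
\[
\begin{bmatrix}1&\sqrt\theta\\\sqrt\theta&\theta-1\end{bmatrix},\qquad0<\theta\le1.
\]
In these coordinates the Schur complement preconditioner is the identity. It leaves the roots of $\lambda^2-\theta\lambda-1$, which are different for different $\theta$.

Now let $\varphi(\theta)=\tfrac12\left(1+\sqrt{9-8\theta}\right)$, and set
\[
M_1=\varphi(B_1^TB_1)^{-1},\qquad M_2=\tfrac12\varphi(B_1B_1^T).
\]
Each preconditioned $2\times2$ block has trace $\varphi-2(1-\theta)/\varphi=1$ and determinant $-2$. The scalar blocks become $2$ and $-1$. The spectrum is therefore $\{2,-1\}$. Note that the first block of the preconditioner has been changed along with the second.

For $N\ge3$, the normalized matrices $B_1B_1^T$ and $B_2^TB_2$ act on the same space and need not commute. This is why the argument of this section does not extend, and why the estimates of Section~\ref{sec:existence} are needed.

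\section{Conclusions}

Finite termination under block diagonal preconditioning does not depend on the vanishing of diagonal blocks. Every multiple saddle-point matrix has a positive definite block diagonal preconditioner with $N$ prescribed eigenvalues, and for fully coupled systems this number cannot be reduced. For double saddle-point matrices, Theorem~\ref{thm:double} lists all the spectra that can be prescribed.

Several questions remain. For $N\ge4$, our necessary and sufficient conditions do not coincide. Proposition~\ref{prop:fib} assumes the multiplicities $n_i$, and we do not know whether other multiplicities, or a few more eigenvalues, would allow a spread that is polynomial in $N$. Convergence of the fixed-point iteration has been proved only for ratios of at least five, so the existence result for $\{2,-1,1\}$ is not constructive. Finally, our results concern exact arithmetic, and we have not carried out numerical experiments. It would be useful to find inexpensive approximations of the blocks $M_i$ for specific applications, since Corollary~\ref{cor:inexact} converts their accuracy directly into a convergence rate.

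\end{document}
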